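\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Stability of Toda solitons in the energy space]
{A short proof of the asymptotic stability of Toda solitons
in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Mizumachi's theorem that 1-solitons
of the Toda lattice are orbitally and asymptotically stable in the energy
space.

The Darboux transformation attached to the top eigenvalue of the Lax operator
lowers the Hamiltonian by exactly the energy of one soliton. It therefore turns
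a solution near a soliton into a small solution. A scalar recursion shows that
this small solution controls the distance to a soliton pointwise.
No linear stability theory, modulation equations or continuation argument is
needed.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
This paper concerns finite energy solutions of the Toda lattice
$$\ddot{q}(t,n)=e^{q(t,n-1)-q(t,n)}-e^{q(t,n)-q(t,n+1)},
\qquad (t,n)\in\R\times\Z,$$
that start near a soliton. In the variables $r_n=q(t,n+1)-q(t,n)$ and
$p_n=\dot{q}(t,n)$, the equation reads
\begin{equation}
\label{eq:Toda}
\dot{r}_n=p_{n+1}-p_n,\qquad \dot{p}_n=e^{-r_{n-1}}-e^{-r_n}.
\end{equation}
We write $u(t,n)=(r_n(t),p_n(t))$. The Hamiltonian is
$$H(u)=\sum_{n\in\Z}h_n(u),\qquad h_n(u)=\frac12p_n^2+V(r_n),
\qquad V(r)=e^{-r}-1+r,$$
and the energy space is $l^2$.

For $c>1$, define $\kappa=\kappa(c)>0$ by $c=\sinh\kappa/\kappa$.
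The 1-soliton of speed $c$ is $u_c(t,n)=\tilde{u}_c(n-ct)$, where
$\tilde{u}_c=(\tilde{r}_c,\tilde{p}_c)$ is given by
\begin{equation}
\label{eq:soliton}
\begin{gathered}
\tilde{r}_c(x)=\tilde{q}_c(x+1)-\tilde{q}_c(x),\qquad
\tilde{p}_c(x)=-c\,\tilde{q}_c'(x),\\
\tilde{q}_c(x)=\log\frac{\cosh\kappa(x-1)}{\cosh\kappa x}.
\end{gathered}
\end{equation}

Friesecke and Pego \cite{FP} reduced the stability of lattice solitary waves in
exponentially weighted spaces to a decay estimate for the linearized flow.
Mizumachi and Pego \cite{MP} established that estimate for Toda solitons,
and Mizumachi \cite{Mi} used it to prove stability in $l^2$.
We reprove his theorem in the following form.
\begin{theorem}
\label{thm:1}
Given $c_0>1$, $\tau_0\in\R$ and $\sigma\in(1,c_0)$, there are
$\delta,C>0$ with the following property. If $u(t)$ solves \eqref{eq:Toda}
with $u(0)=u_{c_0}(\tau_0)+v_0$ and $\|v_0\|_{l^2}<\delta$, then there are
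$c_+>\sigma$ and $x\in C^1(\R)$ such that
\begin{align}
\label{eq:orbital}
& \sup_{t\in\R}\|u(t)-\tilde{u}_{c_0}(\cdot-x(t))\|_{l^2}\le C\|v_0\|_{l^2},\\
\label{eq:asym}
& \lim_{t\to\infty}
\|u(t)-\tilde{u}_{c_+}(\cdot-x(t))\|_{l^2(n\ge\sigma t)}=0,\\
\label{eq:speed}
& |c_+-c_0|+\sup_{t\in\R}|\dot{x}(t)-c_0|\le C\|v_0\|_{l^2},\\
\label{eq:speedlim}
& \lim_{t\to\infty}\dot{x}(t)=c_+.
\end{align}
\end{theorem}
\begin{remark}
This contains \cite[Theorem 1]{Mi}. There the left side of \eqref{eq:orbital}
is only required to be smaller than a given $\varepsilon$, and
\eqref{eq:asym} is asserted for some $\sigma\in(1,c_+)$. That statement also
involves a modulated speed $c(t)$ with $c(t)=c_0+O(\|v_0\|_{l^2})$ and
$c(t)\to c_+$. In our decomposition $c(t)\equiv c_+$, because the final speed
can be read off from the initial data: $2\cosh\kappa(c_+)$ is the top
eigenvalue of the Lax operator of $u(0)$.
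\end{remark}
\begin{remark}
Our argument relies on integrability. It does not give the companion result
\cite[Theorem 2]{Mi} on small solitary waves of FPU lattices.
\end{remark}

The proof in \cite{Mi} starts from the linear theory of \cite{MP}. It splits
the perturbation into two parts, derives modulation equations from
orthogonality conditions, estimates one part in a weighted norm by Duhamel's
formula, and closes with a continuation argument and a second virial estimate.
We know of no other proof of the theorem. Benes, Hoffman and Wayne \cite{BHW}
treat multi-solitons in weighted spaces, and the inverse scattering analysis of
Kr\"uger and Teschl \cite{KT} requires decaying data.

The idea of proving stability through a Miura or B\"acklund transformation goes
back to Merle and Vega \cite{MV} for KdV; see \cite{MPe} for NLS.
Two works are especially close to ours. Hoffman and Wayne \cite{HW} combine the
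B\"acklund transformation of the Toda lattice with the implicit function
theorem, and obtain orbital stability of multi-solitons for $l^2$ perturbations
of $(q,p)$. Buckmaster and Koch \cite{BK} invert the Miura map for KdV by means
of the ground state, whose eigenvalue fixes the final soliton. They then study
the resulting kink by modulation and a coercivity estimate.

We also use the ground state, but we do not linearize the flow around the
soliton or the kink. The ground state defines a second solution $\hat{u}(t)$ of
\eqref{eq:Toda}, the Darboux transform of $u(t)$, and
\begin{equation}
\label{eq:i1}
H(u)=H(u_{c_+})+H(\hat{u}).
\end{equation}
With the Rayleigh principle, this gives
$\|\hat{u}(t)\|_{l^2}\lesssim\|v_0\|_{l^2}$ for all $t$ at once.
Next, at each fixed time, a first order scalar recursion yields
\begin{equation}
\label{eq:i2}
|u(t,n)-\tilde{u}_{c_+}(n-x(t))|\lesssim
\sum_{k\in\Z}e^{-\kappa(c_+)|n-k|}|\hat{u}(t,k)|,
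\end{equation}
where $x(t)$ is given by an explicit formula. The theorem follows because a
small solution leaves the region $n\ge\sigma t$.

Several ingredients are known, although we prove all of them below.
The Lax pair is due to Flaschka \cite{Fl}. The transformation
$u\mapsto\hat{u}$ is the classical one of \cite{KvM,TW}, in the commutation
form of \cite{GT}. Identity \eqref{eq:i1} is one step of Schimmer's
proof \cite{Sch} of an inequality of Killip and Simon \cite{KS}, which follows
the method of Benguria and Loss \cite{BL}. The decay of small solutions
(Lemma \ref{lem:virial}) comes from the virial lemma of \cite{Mi}, itself
modelled on Martel and Merle \cite{MM}. Our contribution is to combine these
with the estimate \eqref{eq:i2} and the explicit phase $x(t)$, so that the rest
of the stability analysis can be dropped.

Section \ref{sec:2} introduces the Darboux transformation and proves
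\eqref{eq:i1}. Section \ref{sec:3} proves \eqref{eq:i2} and
Theorem \ref{thm:1}.

Throughout, $l^2$ denotes square summable sequences on $\Z$ with values in
$\R$ or $\R^2$, and $\la\cdot,\cdot\ra$ is its inner product.
The notation $X\lesssim Y$ stands for $X\le CY$, with $C$ depending only on
$c_0$, $\tau_0$ and $\sigma$.

\section{Preliminaries}
\label{sec:2}
The potential $V(r)$ is comparable to $r^2$ on bounded intervals and tends to
infinity as $|r|\to\infty$. Hence, for any sequence $u$ and any $M>0$,
\begin{equation}
\label{eq:coercive}
H(u)\le M\quad\text{implies}\quad\|u\|_{l^2}^2\le C_MH(u).
\end{equation}
Both $H$ and the right side of \eqref{eq:Toda} are smooth on $l^2$, and $H$ is
conserved. So each initial datum in $l^2$ gives a unique solution
$u\in C^1(\R;l^2)$, whose norm is bounded in terms of $H(u(0))$.

For $u\in l^2$, put $a_n=e^{-r_n/2}$. The Lax operator of $u$ is the bounded
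self-adjoint operator
$$(L_uf)_n=a_nf_{n+1}+a_{n-1}f_{n-1}+p_nf_n$$
on $l^2$. Suppose that it has a positive eigenvector:
\begin{equation}
\label{eq:eigen}
L_u\phi=\lambda\phi,\qquad \phi\in l^2,\quad \phi_n>0\ (n\in\Z),\qquad
\lambda=2\cosh\kappa,\quad\kappa>0.
\end{equation}
Set $\alpha_n=a_n\phi_{n+1}/\phi_n$ and $\beta_n=a_n\phi_n/\phi_{n+1}$. Then
\begin{equation}
\label{eq:u}
e^{-r_n}=\alpha_n\beta_n,\qquad p_n=\lambda-\alpha_n-\beta_{n-1}.
\end{equation}
The second identity bounds the positive numbers $\alpha_n,\beta_n$ from above,
and the first then bounds them from below. Thus they lie in a compact subset of
$(0,\infty)$ that depends only on an upper bound for $\lambda+\|u\|_{l^2}$.
The \emph{Darboux transform} $\hat{u}(n)=(\hat{r}_n,\hat{p}_n)$ of $u$ is
defined by pairing $\alpha$ and $\beta$ the other way:
\begin{equation}
\label{eq:uhat}
e^{-\hat{r}_n}=\alpha_{n+1}\beta_n,\qquad\hat{p}_n=\lambda-\alpha_n-\beta_n.
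\end{equation}

For a soliton everything is explicit. Let $c=\sinh\kappa/\kappa$ and
\begin{align*}
\tilde{\alpha}(x)&=\frac{\cosh\kappa(x-1)}{\cosh\kappa x}
=\cosh\kappa-\sinh\kappa\tanh\kappa x,\\
\tilde{\beta}(x)&=\frac{\cosh\kappa(x+1)}{\cosh\kappa x}
=\cosh\kappa+\sinh\kappa\tanh\kappa x.
\end{align*}
From these formulas and \eqref{eq:soliton},
\begin{gather}
\label{eq:sol1}
e^{-\tilde{r}_c(x)}=\tilde{\alpha}(x)\tilde{\beta}(x)=1+c\tilde{\beta}'(x),
\qquad\tilde{p}_c(x)=\lambda-\tilde{\alpha}(x)-\tilde{\beta}(x-1),\\
\label{eq:sol2}
\tilde{\alpha}(x+1)\tilde{\beta}(x)=1,\qquad
\tilde{\alpha}(x)+\tilde{\beta}(x)=\lambda.
\end{gather}
Therefore $u=\tilde{u}_c(\cdot-y)$ satisfies \eqref{eq:eigen} with
$\phi_n=\{\cosh\kappa(n-y)\cosh\kappa(n-1-y)\}^{-1/2}$. In this case
$\alpha_n=\tilde{\alpha}(n-y)$, $\beta_n=\tilde{\beta}(n-y)$ and $\hat{u}=0$.

For $\lambda=2\cosh\kappa>2$, let $E(\lambda)=\sinh2\kappa-2\kappa$.
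This function is smooth, and $E'(\lambda)=\sqrt{\lambda^2-4}>0$.
\begin{lemma}
\label{lem:energy}
Let $u\in l^2$ and assume \eqref{eq:eigen}. Then $\alpha_n\to e^{\mp\kappa}$
and $\beta_n\to e^{\pm\kappa}$ as $n\to\pm\infty$, and
\begin{equation}
\label{eq:energy}
H(u)=E(\lambda)+H(\hat{u}).
\end{equation}
In particular, $H(u_c)=E(2\cosh\kappa(c))$.
\end{lemma}
\begin{proof}
The limits are an instance of Poincar\'e's theorem on recurrences; here is a
direct proof. By \eqref{eq:u},
$$\alpha_n=\lambda-1/\alpha_{n-1}+o(1)\quad\text{as $|n|\to\infty$.}$$
Since $\lambda>2$, for large $|n|$ the inequality $\alpha_{n-1}\ge1$ implies
$\alpha_n\ge1$. So at each end of $\Z$, the sequence $\alpha_n$ eventually
stays on one side of $1$. Its upper and lower limits at that end are fixed
points of the increasing map $s\mapsto\lambda-1/s$, so each is $e^{\kappa}$ or
$e^{-\kappa}$. As they lie on the same side of $1$, they coincide.
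Because $\phi_{n+1}/\phi_n=\alpha_n/a_n$ and $\phi\in l^2$, the limit is
$e^{\mp\kappa}$ at $\pm\infty$. The limits of $\beta_n$ follow from
$\alpha_n\beta_n\to1$.

By \eqref{eq:u} and \eqref{eq:uhat},
\begin{align*}
\tfrac12(p_n^2-\hat{p}_n^2)&=\tfrac12(\beta_{n-1}^2-\beta_n^2)
-(\lambda-\alpha_n)(\beta_{n-1}-\beta_n),\\
V(r_n)-V(\hat{r}_n)&=(\alpha_n-\alpha_{n+1})\beta_n
-\log\alpha_n+\log\alpha_{n+1}.
\end{align*}
Adding these gives $h_n(u)-h_n(\hat{u})=D_n-D_{n+1}$, where
$$D_n=\tfrac12\beta_{n-1}^2-\lambda\beta_{n-1}+\alpha_n\beta_{n-1}
-\log\alpha_n.$$
Since $D_n\to-\frac12e^{\pm2\kappa}\pm\kappa$ as $n\to\pm\infty$, summation
over $n$ gives \eqref{eq:energy}.
\end{proof}

The next lemma shows that the transformation commutes with the flow.
\begin{lemma}
\label{lem:flow}
Let $u\in C^1(\R;l^2)$ solve \eqref{eq:Toda}, and suppose that
$\lambda:=\max\spec L_{u(0)}>2$. Then there is $\phi\in C^1(\R;l^2)$ such that
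$u(t)$ and $\phi(t)$ satisfy \eqref{eq:eigen} with this $\lambda$ for all $t$.
Moreover, $\hat{u}(t)$ satisfies \eqref{eq:Toda} for every $n$, and
\begin{equation}
\label{eq:betadot}
\dot{\beta}_n=e^{-\hat{r}_n}-e^{-r_n}.
\end{equation}
\end{lemma}
\begin{proof}
Write $L=L_{u(t)}=S+S^*+p$, where $(Sf)_n=a_nf_{n+1}$, and let
$B=\frac12(S^*-S)$. Equation \eqref{eq:Toda} says that $\dot{S}=\frac12[p,S]$
and $\dot{p}=[S^*,S]$, whence $\dot{L}=[B,L]$. The solution of
$\dot{U}=BU$, $U(0)=I$ is unitary, and $U^*LU$ is constant. Thus
$\max\spec L_{u(t)}=\lambda$ for all $t$.

The operator $L_{u(0)}$ is a compact perturbation of $L_0$, whose spectrum is
$[-2,2]$. By Weyl's theorem, $\lambda$ is an eigenvalue. If $f$ is an
eigenvector of $L$ for $\lambda$, then so is $|f|$, because
$\la L|f|,|f|\ra\ge\la Lf,f\ra$ and $L\le\lambda$. The equation
$L|f|=\lambda|f|$ shows that $f_n=0$ forces $f_{n\pm1}=0$, so $f$ vanishes
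nowhere. Choose a positive eigenvector $\phi(0)$ and put
$\phi(t)=U(t)\phi(0)$. This is an eigenvector of $L_{u(t)}$, so its entries
never vanish, and they remain positive by continuity.

The equations $\dot{\phi}=B\phi$ and \eqref{eq:Toda} give
$$2\dot{\phi}_n/\phi_n=\beta_{n-1}-\alpha_n,\qquad
2\dot{a}_n/a_n=p_n-p_{n+1}=(\alpha_{n+1}-\alpha_n)+(\beta_n-\beta_{n-1}).$$
Hence
\begin{align*}
\dot{\alpha}_n&=\alpha_n(\beta_n-\beta_{n-1})=e^{-r_n}-e^{-\hat{r}_{n-1}},\\
\dot{\beta}_n&=\beta_n(\alpha_{n+1}-\alpha_n)=e^{-\hat{r}_n}-e^{-r_n}.
\end{align*}
Differentiating \eqref{eq:uhat}, we find
$\frac{d}{dt}\hat{r}_n=\hat{p}_{n+1}-\hat{p}_n$ and
$\frac{d}{dt}\hat{p}_n=e^{-\hat{r}_{n-1}}-e^{-\hat{r}_n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:3}
Let $u(t)$ be as in Theorem \ref{thm:1}. We shall decrease $\delta$ finitely
many times, depending only on $c_0$, $\tau_0$ and $\sigma$.
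Put $\lambda=\max\spec L_{u(0)}$ and $\lambda_0=2\cosh\kappa(c_0)$.
We first show that the Darboux transform exists and is small.
\begin{lemma}
\label{lem:small}
If $\delta$ is small, then $\lambda>2$ and
$$|\lambda-\lambda_0|+\sup_{t\in\R}\|\hat{u}(t)\|_{l^2}
\lesssim\|v_0\|_{l^2}.$$
\end{lemma}
\begin{proof}
Let $u^0=u_{c_0}(\tau_0)$, and let $\phi^0$ be the explicit eigenvector of
$L_{u^0}$ for $\lambda_0$, normalized in $l^2$. The functions
$$\Lambda(v)=\la L_{u^0+v}\phi^0,\phi^0\ra,\qquad
G(v)=H(u^0+v)-E(\Lambda(v))$$
are smooth near $0\in l^2$, with $\Lambda(0)=\lambda_0$ and $G(0)=0$.
For small $v_0$, the Rayleigh principle gives $\lambda\ge\Lambda(v_0)>2$.
So Lemmas \ref{lem:energy} and \ref{lem:flow} apply. By the conservation of
$H(u)$,
\begin{equation}
\label{eq:G}
H(\hat{u}(t))+\{E(\lambda)-E(\Lambda(v_0))\}=G(v_0)
\quad\text{for all $t\in\R$.}
\end{equation}
Both terms on the left are nonnegative. Since $v_0$ is an arbitrary small
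element of $l^2$, this shows that $G$ has a local minimum at $0$. Therefore
$G(v_0)\lesssim\|v_0\|_{l^2}^2$.
Now \eqref{eq:G} and \eqref{eq:coercive} give the bound on $\hat{u}$.
As $E'$ is positive and increasing, \eqref{eq:G} also gives
$|\lambda-\Lambda(v_0)|\lesssim\|v_0\|_{l^2}^2$. Finally,
$|\Lambda(v_0)-\lambda_0|\lesssim\|v_0\|_{l^2}$.
\end{proof}

From now on, $\kappa>0$ and $c_+$ are defined by
$$\lambda=2\cosh\kappa,\qquad c_+=\sinh\kappa/\kappa,$$
and $\tilde{\alpha},\tilde{\beta}$ refer to this $\kappa$.
By Lemma \ref{lem:small}, $|c_+-c_0|\lesssim\|v_0\|_{l^2}$. In particular,
$\kappa$ lies in a fixed compact subset of $(0,\infty)$. The same is true of
$\alpha_n(t)$ and $\beta_n(t)$, by the observation after \eqref{eq:u}.

Being small, $\hat{u}$ cannot carry energy much faster than the sound speed $1$.
\begin{lemma}
\label{lem:virial}
Let $\sigma_1=(1+\sigma)/2$. If $\delta$ is small, then
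$\|\hat{u}(t)\|_{l^2(n\ge\sigma_1t)}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Fix $s=e^{2\mu}\in(1,\sigma_1)$ and let $\psi(z)=(1+e^{-\mu z})^{-1}$.
Since $|\psi''|\le\mu\psi'$,
$$0<\psi(z+1)-\psi(z)\le e^{\mu}\min\{\psi'(z),\psi'(z+1)\}.$$
Put $\hat{h}_n=h_n(\hat{u})$ and $j_n=\hat{p}_{n+1}V'(\hat{r}_n)$.
By \eqref{eq:Toda}, $\frac{d}{dt}\hat{h}_n=j_n-j_{n-1}$.
As $V'(r)^2/(2V(r))\to1$ for $r\to0$, Lemma \ref{lem:small} gives
$$|j_n|\le e^{\mu}\left(\tfrac12\hat{p}_{n+1}^2+V(\hat{r}_n)\right)$$
for small $\delta$. Let $R\in\R$, and let $\psi_n,\psi_n'$ be the values of
$\psi,\psi'$ at $n-st-R$. Then
\begin{align*}
\frac{d}{dt}\sum_n\psi_n\hat{h}_n
&=-\sum_n(\psi_{n+1}-\psi_n)j_n-s\sum_n\psi_n'\hat{h}_n\\
&\le(e^{2\mu}-s)\sum_n\psi_n'\hat{h}_n=0.
\end{align*}
The time-integrated form of this computation is justified by Fubini's theorem,
because $\sum_n(\hat{h}_n+|j_n|)$ is bounded in $t$.
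Integrating over $[0,T]$ with $R=(\sigma_1-s)T$, we get
$$\frac12\sum_{n\ge\sigma_1T}\hat{h}_n(T)
\le\sum_n\psi\bigl(n-(\sigma_1-s)T\bigr)\hat{h}_n(0).$$
The right side tends to $0$ as $T\to\infty$ by dominated convergence, and
$|\hat{u}(T,n)|^2\lesssim\hat{h}_n(T)$.
\end{proof}

It remains to recover $u$ from $\hat{u}$. For $z\in\R$, put
$$K(t,z)=\sum_{k\in\Z}e^{-\kappa|z-k|}|\hat{u}(t,k)|.$$
The triangle inequality, Young's inequality and Lemma \ref{lem:small} give
\begin{gather}
\label{eq:K1}
K(t,z)\le e^{\kappa|z-z'|}K(t,z'),\\
\label{eq:K2}
\sup_{z\in\R}K(t,z)+\|K(t,\cdot)\|_{l^2}\lesssim\|v_0\|_{l^2}.
\end{gather}
\begin{lemma}
\label{lem:kink}
If $\delta$ is small, then for each $t\in\R$ there is $y\in\R$ such that
$$|\beta_n(t)-\tilde{\beta}(n-y)|+|u(t,n)-\tilde{u}_{c_+}(n-y)|
\lesssim K(t,n)\quad\text{for all $n\in\Z$.}$$
\end{lemma}
\begin{proof}
We fix $t$ and omit it. Eliminating $\alpha$ from \eqref{eq:uhat} and
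$\tilde{\alpha}$ from \eqref{eq:sol2}, we obtain
\begin{equation}
\label{eq:riccati}
\beta_n=\lambda-\frac{1}{\beta_{n-1}}+f_n,\qquad
\tilde{\beta}(x)=\lambda-\frac{1}{\tilde{\beta}(x-1)},
\end{equation}
where $f_n=(1-e^{-\hat{r}_{n-1}})/\beta_{n-1}-\hat{p}_n$. Thus
$|f_n|\lesssim|\hat{u}(n-1)|+|\hat{u}(n)|$.
The function $\tilde{\beta}$ is strictly increasing, with
$\tilde{\beta}(-\frac12)=1$ and $\tilde{\beta}(\frac12)=\lambda-1$.
For small $\delta$ we have
$$\sup_n|f_n|\le
\min\{\lambda-2,\ \tilde{\beta}(1)-\tilde{\beta}(\tfrac12)\}.$$

By Lemma \ref{lem:energy}, there is a least $m\in\Z$ with $\beta_m\ge1$.
Then $\beta_n<1$ for $n<m$. By \eqref{eq:riccati}, $\beta_n\ge1$ for all
$n\ge m$, and $\beta_m\le\lambda-1+f_m\le\tilde{\beta}(1)$.
So we can choose $y$ with $|m-y|\le1$ and $\tilde{\beta}(m-y)=\beta_m$.

Let $d_n=\beta_n-\tilde{\beta}(n-y)$ and $\gamma_n=\cosh\kappa(n-y)$.
Subtracting the two recursions and using
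$\tilde{\beta}(n-1-y)=\gamma_n/\gamma_{n-1}$, we get
$$\gamma_nd_n=\frac{\gamma_{n-1}d_{n-1}}{\beta_{n-1}}+\gamma_nf_n,
\qquad d_m=0.$$
Solve this forward for $n>m$, where $1/\beta_{n-1}\le1$, and backward for
$n\le m$, where $\beta_{n-1}<1$. In both directions,
$$\gamma_n|d_n|\le\sum_{k=\min(m,n)}^{\max(m,n)}\gamma_k|f_k|.$$
For $k$ in this range, $\gamma_k/\gamma_n\le2e^{2\kappa}e^{-\kappa|n-k|}$,
because $|m-y|\le1$. Hence $|d_n|\lesssim K(t,n)$.

By \eqref{eq:uhat} and \eqref{eq:sol2},
$\alpha_n-\tilde{\alpha}(n-y)=-\hat{p}_n-d_n$. Comparing \eqref{eq:u} with
\eqref{eq:sol1}, we conclude that
$$|u(n)-\tilde{u}_{c_+}(n-y)|\lesssim|d_n|+|d_{n-1}|+|\hat{p}_n|
\lesssim K(t,n).\qedhere$$
\end{proof}

The number $y$ need not depend continuously on $t$. We replace it by a smoothed
count of the sites that the front $\beta$ has passed.
\begin{proposition}
\label{prop:main}
If $\delta$ is small, there is $x\in C^1(\R)$ such that for all $t$ and $n$,
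$$|u(t,n)-\tilde{u}_{c_+}(n-x(t))|\lesssim K(t,n),\qquad
|\dot{x}(t)-c_+|\lesssim K(t,x(t)).$$
\end{proposition}
\begin{proof}
Let $\Theta(z)=\int_{-\infty}^z\max\{1-|s|,0\}\,ds$. For every $y\in\R$,
\begin{equation}
\label{eq:Theta}
\sum_n\Theta'(n-y)=1,\qquad\text{hence}\qquad
\sum_n\{\Theta(n)-\Theta(n-y)\}=y.
\end{equation}
Define $\chi$ on $(e^{-\kappa},e^{\kappa})$ by $\chi\circ\tilde{\beta}=\Theta$,
and extend it to $\R$ by $0$ on the left and by $1$ on the right. Then $\chi'$
is Lipschitz and is supported in $[\tilde{\beta}(-1),\tilde{\beta}(1)]$. Set
$$x(t)=\sum_{n\in\Z}\{\Theta(n)-\chi(\beta_n(t))\}.$$
We know that $\beta_n(t)\to e^{\pm\kappa}$ as $n\to\pm\infty$, and
$\dot{\beta}_n(t)$ is uniformly bounded by \eqref{eq:betadot}. So the sum is
finite, locally uniformly in $t$. Thus $x\in C^1(\R)$ and
$$\dot{x}=\sum_n\chi'(\beta_n)(e^{-r_n}-e^{-\hat{r}_n}).$$

Fix $t$, take $y$ from Lemma \ref{lem:kink}, and write
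$b_n=\tilde{\beta}(n-y)$. By \eqref{eq:sol1},
$\chi'(b_n)(e^{-\tilde{r}_{c_+}(n-y)}-1)=c_+\Theta'(n-y)$.
Therefore \eqref{eq:Theta} gives
\begin{align*}
x-y&=\sum_n\{\chi(b_n)-\chi(\beta_n)\},\\
\dot{x}-c_+&=\sum_n\bigl\{\chi'(\beta_n)(e^{-r_n}-e^{-\hat{r}_n})
-\chi'(b_n)(e^{-\tilde{r}_{c_+}(n-y)}-1)\bigr\}.
\end{align*}
By Lemma \ref{lem:kink} and \eqref{eq:K2},
$\sup_n|\beta_n-b_n|\lesssim\delta$. So for small $\delta$ and $|n-y|\ge2$, the
numbers $\beta_n$ and $b_n$ lie on the same side of the support of $\chi'$,
and the $n$-th terms of both sums vanish. Each of the remaining terms, at most
four in each sum, is $O(K(t,n))$ by Lemma \ref{lem:kink}. Using \eqref{eq:K1},
we obtain
$$|x-y|+|\dot{x}-c_+|\lesssim K(t,y).$$
In particular $|x-y|\le1$ for small $\delta$, so $K(t,y)\lesssim K(t,x)$.
This proves the second estimate. Since
$|\tilde{u}_{c_+}'(z)|\lesssim e^{-\kappa|z|}$, we also have
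$$|\tilde{u}_{c_+}(n-x)-\tilde{u}_{c_+}(n-y)|
\lesssim e^{-\kappa|n-y|}K(t,y)\le K(t,n).$$
Together with Lemma \ref{lem:kink}, this proves the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:soliton} and Lemma \ref{lem:small},
$$\sup_{z\in\R}\|\tilde{u}_{c_+}(\cdot-z)-\tilde{u}_{c_0}(\cdot-z)\|_{l^2}
\lesssim|c_+-c_0|\lesssim\|v_0\|_{l^2}.$$
So \eqref{eq:orbital} and \eqref{eq:speed} follow from
Proposition \ref{prop:main} and \eqref{eq:K2}. For small $\delta$, we deduce
that $c_+>\sigma$ and $\inf_t\dot{x}(t)>\sigma$.

Split the sum defining $K$ at $k=\sigma_1t$. By Young's inequality and
Lemma \ref{lem:virial},
$$\|K(t,\cdot)\|_{l^2(n\ge\sigma t)}\lesssim
\|\hat{u}(t)\|_{l^2(n\ge\sigma_1t)}
+e^{-\kappa(\sigma-\sigma_1)t}\|v_0\|_{l^2}\to0
\quad\text{as $t\to\infty$.}$$
With Proposition \ref{prop:main}, this gives \eqref{eq:asym}.
Finally, $x(t)\ge\sigma t$ for large $t$, so
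$$|\dot{x}(t)-c_+|\lesssim K(t,\lceil x(t)\rceil)
\le\|K(t,\cdot)\|_{l^2(n\ge\sigma t)}\to0,$$
which is \eqref{eq:speedlim}.
\end{proof}

\end{document}
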